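\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\makeatletter
\def\subsubsection{\@startsection{subsubsection}{3}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\def\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{.5\linespacing}{\normalfont\bfseries}}
\makeatother

\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Vin}{\mathrm{Vin}}
\newcommand{\VinBun}{\mathrm{VinBun}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
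\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\barM}{\overline{M}}
\newcommand{\la}{\check\lambda}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\ps}{[\![z]\!]}
\newcommand{\ls}{(\!(z)\!)}

\begin{document}

\title[Nearby cycles via regluing]{Nearby cycles on the
Drinfeld-Lafforgue-Vinberg degeneration via regluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schieder's theorem describing the nearby cycles of
the degeneration $\VinBun_G$ along its defect strata by the cohomology of the
open parabolic Zastava spaces. The proof covers all parabolics and all
degrees, and gives an isomorphism of Weil complexes on each entire stratum.
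It needs no factorization, no affine Grassmannians and no compactified
Zastava spaces. In their place we use the multiplication of the Vinberg
semigroup and the regluing of bundles at one point of the curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected reductive group $G$ of semisimple rank $r$ and a connected
smooth projective curve $X$. The stack $\Bun_G$ of $G$-bundles on $X$ is the
general fiber of a family $\VinBun_G\to\BA^r$, which was defined by Drinfeld
and studied by Schieder in \cite{Sch1} and \cite{Sch2}. The main theorem of
\cite{Sch2} computes the nearby cycles of this family on the strata of its
special fibers. The purpose of this article is to prove that theorem by a
shorter and more elementary route.

\subsection{Main results}

A standard parabolic $P$ with Levi subgroup $M$ determines a line in $\BA^r$,
and hence a nearby cycles sheaf $\Psi_P$. The fiber on which $\Psi_P$ lives
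is a union of \emph{defect strata}. These strata map to a stack $\CH$ of
modifications of $M$-bundles. So does the \emph{open Zastava space} $Z$ of
\cite{BFGM}, which classifies $G$-bundles with generically transversal
reductions to $P$ and to the opposite parabolic $P^-$.

\begin{theoremA}[Schieder]
Up to an explicit shift and twist, the restriction of $\Psi_P$ to a defect
stratum is the pullback from $\CH$ of the direct image of the constant sheaf
under $Z\to\CH$.
\end{theoremA}

The precise statement is Theorem \ref{main} below. The same argument gives
Schieder's companion result on the $*$-extension of the constant sheaf,
Theorem \ref{ij}. These two theorems are the input for the applications to
Bernstein asymptotics and to automorphic forms in \cite{Sch2} and \cite{W2},
which we do not revisit.

\subsection{Proofs via regluing}

\subsubsection{The original proof}
Schieder computes on a \emph{local model} $Y$, by means of a contracting
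$\Gm$-action. To obtain the action he embeds $Y$ in a product of compactified
Zastava spaces, which are in turn embedded in Beilinson-Drinfeld
Grassmannians. The result must then be carried over to $\VinBun_G$, although
the natural map $p:Y\to\VinBun_G$ is not smooth in general. For this step
\cite{Sch2} refers to the method of \cite{BFGM}. That method passes to
components of $Y$ of large degree, which provide smooth charts of
$\VinBun_G$, and returns to the given degree through the factorization and
the stratification of the local models. Moreover, an isomorphism on a whole
stratum requires a descent from these charts.

\subsubsection{The present proof}
We keep the stack $Y$, in its version relative to $\Bun_M$, and we keep the
contraction principle. The other steps are replaced as follows.

The contraction is given by a formula: it is $w\mapsto\Fs(a)\,w\,\Fs(a)$,
where $\Fs$ is the canonical section of the Vinberg semigroup.

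To compare $Y$ with $\VinBun_G$, we write $p$ as the composition of two maps,
each of which forgets one parabolic reduction. Each of the two is smooth
wherever a certain $H^1$ vanishes. This $H^1$ can be killed by regluing all
bundles at one point of $X$ by a central cocharacter of $M$. After a level
structure has been added, regluing is an automorphism of both source and
target. So, for the sheaves in question, each of the two maps behaves along
$\CH$ as if it were smooth. The defect never has to be enlarged.

Regluing by unipotent elements shows in the same way that the restriction of
$\Psi_P$ to a stratum comes from $\CH$. All the morphisms involved are
defined globally from the start, and regluing serves only to check at each
point that they are invertible.

\subsubsection{Related work}
Hecke modifications away from the defect are a familiar tool for comparing
singularities and for proving that sheaves are constant in certain
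directions; see \cite{BG} and \cite{GN}. Chen \cite{Ch} studies the nearby
cycles of $\VinBun_G$ for D-modules, using Braden's theorem and actions of
unipotent loop groups, and proves an equivariance property which is implicit
in \cite{Sch2}. Subsection \ref{unipotent} is an elementary form of such
equivariance arguments. Sakellaridis and Wang \cite[Sec.~8]{SW} compute
nearby cycles for degenerations of spherical varieties, and their contracting
action is also defined on the target of the mapping stack. We have not seen
elsewhere the argument of Subsection \ref{central}, which takes the place of
factorization.

\subsection{Structure of the article}

Section \ref{objects} contains the definitions. Section \ref{statements}
states the two theorems, and a proposition saying that four natural morphisms
are invertible. Two of these morphisms are treated in Section
\ref{contraction} and two in Section \ref{regluing}. The theorems are deduced
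in Section \ref{deduction}. From \cite{Sch2} we use only definitions.

\subsection{Conventions and notation}

We work in the setting of \cite{Sch2}. The ground field $k$ is the algebraic
closure of a finite field over which $X$ is defined and $G$ is split, the
group $[G,G]$ is simply connected, and the theorems concern constructible
$\Ql$-complexes with Weil structure. All functors are derived. We put
$\tw{n}=[n](\frac n2)$, so that a smooth stack of dimension $d$ has
$\IC=\Ql\tw{d}$. The symbol $\boxtimes_{\Bun_M}$ stands for the
$*$-restriction of the exterior product to the fiber product, followed by
$\tw{-\dim\Bun_M}$. We write $\psi$ for the unshifted unipotent nearby cycles
functor, and $\Psi=\psi\tw{-1}$.

\section{The degeneration and the defect strata}\label{objects}

\subsection{The Vinberg semigroup}

\subsubsection{Notation}
Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. Let
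$P=MU$ be a proper standard parabolic and $P^-=MU^-$ its opposite. The simple
roots of $G$ are indexed by $\CI$, and those of $M$ by a subset $\CI_M$ with
$r_M$ elements. The simple roots identify $T_{adj}=T/Z_G$ with
$\Gm^r\subset\BA^r$. Let $c_P\in\BA^r$ be the point whose $i$-th coordinate
is $1$ for $i\in\CI_M$ and $0$ otherwise.

\subsubsection{Recollections}
We use the following basic properties of the Vinberg semigroup; see
\cite{V}, \cite{Ri}, \cite[App.~D]{DG2} and \cite[Sec.~4]{W1}.
\begin{itemize}
\item[(V1)] $\Vin_G$ is an affine algebraic monoid with a flat homomorphism
$v:\Vin_G\to\BA^r$. Its group of units is
$v^{-1}(T_{adj})=(G\times T)/Z_G$, and $v^{-1}(1)=G$.
\item[(V2)] The map $t\mapsto(t^{-1},t)$ on $T_{adj}$ extends to a
multiplicative section $\Fs:\BA^r\to\Vin_G$ of $v$. We put $e=\Fs(c_P)$.
\item[(V3)] The non-degenerate locus $G\,\Fs(\BA^r)\,G$ is open in $\Vin_G$
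and smooth over $\BA^r$. The map $(g,g')\mapsto geg'$ identifies its fiber
over $c_P$ with $(G/U\times U^-\backslash G)/M$.
\end{itemize}
We denote by $\barM$ the closure in $\Vin_G$ of the subvariety $Me\cong M$.
This is the monoid $\barM$ of \cite{W1} and \cite{Sch2}.

\subsubsection{The base $A$}
Let $A_P\cong\BA^{r-r_M}$ be the subspace of $\BA^r$ where $t_i=1$ for all
$i\in\CI_M$. Its diagonal $L_P=\BA^1$ is the line joining $c_P$ to
$(1,\dots,1)$. Throughout, $A$ stands for either $L_P$ or $A_P$. It is a
submonoid of $\BA^r$ containing $\BA^1=L_P$. We write $0$ for its zero
element $c_P$ and $A^\times$ for its torus of units, and we put
$V=v^{-1}(A)$.

For $t\in A^\times$ define automorphisms $\gamma_t(g)=tgt^{-1}$ of $P$ and
$\gamma^-_t(g)=t^{-1}gt$ of $P^-$. They fix $M$, and they scale each root
subgroup of $U$ and of $U^-$ by a non-constant monomial in the coordinates of
$A$. So they extend to actions of the monoid $A$ by endomorphisms, and
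$\gamma_0$, $\gamma_0^-$ are the projections onto $M$. For $t\in A$,
$g\in P$ and $g^-\in P^-$ we have
\begin{equation}\label{commute}
g\,\Fs(t)=\Fs(t)\,\gamma_t(g),\qquad
\Fs(t)\,g^-=\gamma^-_t(g^-)\,\Fs(t),\qquad
\Fs(t)\,e=e\,\Fs(t)=e .
\end{equation}
Indeed, these identities follow from (V2) for $t\in A^\times$, and then for
all $t$ by density. In particular $P$ acts on $\barM$ from the left and
$P^-$ from the right, both through $M$.

\begin{lemma}\label{group}
\mbox{}
\begin{itemize}
\item[(a)] The map $w\mapsto ewe$ is a retraction of $V$ onto $\barM$. It
sends $u^-m\,\Fs(t)\,u$ to $me$, for $u^-\in U^-$, $m\in M$ and $u\in U$.
\item[(b)] Let $H\in\{P^-,G\}$ and $H'\in\{P,G\}$. Then the map
$H\times A\times H'\to V$ given by $(g,t,g')\mapsto g\,\Fs(t)\,g'$ is smooth.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The formula follows from \eqref{commute}. The scheme $V$ is integral,
since it is flat over $A$ and isomorphic to $G\times A^\times$ over
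$A^\times$. The elements $u^-m\,\Fs(t)\,u$ are dense in it, so
$eVe\subset\barM$. The map fixes $Me$, and hence $\barM$.

(b) Over $0\in A$ the map is smooth by (V3), because $H\to G/U$ and
$H'\to U^-\backslash G$ are smooth. By the fiberwise criterion, the smooth
locus contains the fiber over $0$. By equivariance this locus has the form
$H\times A_0\times H'$ with $A_0\subset A$ open. Right multiplication by
$\Fs(A^\times)$ shows that $A_0$ is stable under $A^\times$. As $0\in A_0$,
we get $A_0=A$.
\end{proof}

\subsection{The mapping stacks}

\subsubsection{Definitions}
Suppose that groups $H$ and $H'$ act from the left and from the right on an
affine variety $W$, preserving an open subset $W^\circ$. We abbreviate
$$[H,W,H']\ :=\ \Maps_{gen}(X,\ H\backslash W/H'\supset H\backslash W^\circ/H').$$
A point of this stack is a triple $(E,E',\varphi)$, where $E$ is an
$H$-bundle on $X$, $E'$ is an $H'$-bundle, and $\varphi$ is a section of the
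associated $W$-bundle which generically lies in $W^\circ$. The stack is open
in one which is affine and of finite type over $\Bun_H\times\Bun_{H'}$. We
need the following cases:
$$\begin{array}{l@{\qquad}l@{\qquad}l}
\CV=[G,V,G] & W^\circ=G\,\Fs(A)\,G & \text{the family }\VinBun_G|_A,\\[2pt]
Y=[P^-,V,P] & W^\circ=P^-\Fs(A)\,P & \text{the relative local model},\\[2pt]
Y'=[G,V,P] & W^\circ=G\,\Fs(A)\,P & \text{an intermediate stack},\\[2pt]
S=[P,\barM,P^-] & W^\circ=Me & \text{the defect strata},\\[2pt]
\CH=[M,\barM,M] & W^\circ=Me & \text{the positive Hecke stack}.
\end{array}$$
The first three sets $W^\circ$ are open by Lemma \ref{group}(b). Since $X$ is
proper and connected, $v(\varphi)$ is constant along $X$. Thus all five
stacks map to $A$, and the last two lie over $0$.

\subsubsection{Natural maps}
The inclusions of groups and varieties give a commutative square
$$\xymatrix{
\CH\ar[r]^{\sigma}\ar[d]_{\iota} & Y\ar[d]^{p}\\
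S\ar[r]^{f} & \CV
}$$
in which $p$ factors as $Y\xrightarrow{p_1}Y'\xrightarrow{p_2}\CV$. The
projections of $P$ and $P^-$ to $M$, together with $w\mapsto ewe$, give maps
$$q:S\longrightarrow\CH,\qquad \pi:Y\longrightarrow\CH$$
with $q\iota=\pi\sigma=\id$. They are of finite type, because $\Bun_P$ and
$\Bun_{P^-}$ are of finite type over $\Bun_M$.

\subsubsection{Strata}
For $\la_1,\la_2\in\pi_0(\Bun_M)$ let $\CH^{\la_1,\la_2}$ be the open and
closed substack of $\CH$ where the right-hand bundle has degree $\la_1$ and
the left-hand bundle has degree $\la_2$. Its preimage under $q$ is
$$S^{\la_1,\la_2}\ =\ \Bun_{P^-,\la_1}\underset{\Bun_M}{\times}
\CH^{\la_1,\la_2}\underset{\Bun_M}{\times}\Bun_{P,\la_2}.$$
These stacks, with the map $f$, are the defect strata of $\VinBun_G|_{c_P}$
defined in \cite[Sec.~3]{Sch2}. Restriction to a stratum means pullback along
$f$. We will not need to know that they form a stratification.

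\subsubsection{Zastava spaces}
The fiber of $Y$ over $1\in A$ is $Z=[P^-,G,P]$, with $W^\circ=P^-P$. This is
the open relative Zastava space. Its usual projection $\pi_Z:Z\to\CH$ is
induced by the map $G\to\barM$ extending $u^-mu\mapsto me$, so it is the
restriction of $\pi$. By \eqref{commute}, the map $(g,t)\mapsto g\,\Fs(t)$
and the automorphism $\gamma_t$ of $P$ induce an isomorphism
\begin{equation}\label{trivial}
Z\times A^\times\ \cong\ Y|_{A^\times}\qquad\text{over }\CH\times A^\times .
\end{equation}

The preimage $Z^{\la_1,\la_2}$ of $\CH^{\la_1,\la_2}$ is open in
$\Bun_{P^-,\la_2}\times_{\Bun_G}\Bun_{P,\la_1}$. At each of its points the
map $\Fp^-_E\oplus\Fp_{E'}\to\Fg_E$ is generically surjective, and hence
surjective on $H^1$. So $Z^{\la_1,\la_2}$ is smooth, and
\begin{equation}\label{dimZ}
\dim Z^{\la_1,\la_2}=\dim\Bun_{P^-,\la_2}+\dim\Bun_{P,\la_1}-\dim\Bun_G .
\end{equation}
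Following \cite{Sch2} we put
$\widetilde\Omega_P^{\la_1,\la_2}=\pi_{Z,!}\,\IC_{Z^{\la_1,\la_2}}$. Its
Verdier dual is
$\BD\,\widetilde\Omega_P^{\la_1,\la_2}=\pi_{Z,*}\,\IC_{Z^{\la_1,\la_2}}$.

\section{Statements of theorems}\label{statements}

\subsection{The theorem on nearby cycles}

Let $\Psi_P=\Psi(\Ql\tw{\dim\Bun_G+1})$ be the nearby cycles of the IC-sheaf
for the family $\VinBun_G|_{L_P}\to L_P=\BA^1$.

\begin{theorem}[{\cite[Theorem 4.2.2]{Sch2}}]\label{main}
For all $\la_1,\la_2$ there is an isomorphism of Weil complexes
$$f^*\Psi_P\big|_{S^{\la_1,\la_2}}\ \cong\
\IC_{\Bun_{P^-,\la_1}}\underset{\Bun_M}{\boxtimes}
\BD\,\widetilde\Omega_P^{\la_1,\la_2}
\underset{\Bun_M}{\boxtimes}\IC_{\Bun_{P,\la_2}} .$$
\end{theorem}

\subsection{The theorem on the $*$-extension of the constant sheaf}

Let $j_G$ be the inclusion of $\VinBun_G|_{T_{adj}}$ into $\VinBun_G$. We
state the second theorem for unshifted constant sheaves. Formula
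\eqref{normalization} below translates it into the language of IC-sheaves.

\begin{theorem}[{cf.\ \cite[Theorem 4.3.1]{Sch2}}]\label{ij}
There is an isomorphism of Weil complexes on $S$
$$f^*j_{G,*}\,\Ql\ \cong\
q^*\pi_{Z,*}\,\Ql\ \otimes\ R\Gamma(\Gm,\Ql)^{\otimes(r-r_M)} .$$
\end{theorem}

\subsection{The comparison morphisms}

\subsubsection{The complexes $K_\CM$}\label{K}
Let $\Lambda$ be $\Ql$, $\mathbb{Z}_\ell$ or $\mathbb{F}_\ell$. For a stack
$\CM$ over $A$ let $j:\CM^\times\hookrightarrow\CM$ be the preimage of
$A^\times$, and put
$$K_\CM\ :=\ j_*\Lambda .$$
A map $b:\CM_1\to\CM_2$ with $b^{-1}(\CM_2^\times)=\CM_1^\times$ has a base
change morphism
$$\beta_b:\ b^*K_{\CM_2}\longrightarrow K_{\CM_1}.$$
These morphisms are compatible with composition. By smooth base change,
$\beta_b$ is invertible wherever $b$ is smooth.

Both theorems will be deduced from the next statement.

\begin{proposition}\label{four}
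The following morphisms are isomorphisms:
\begin{itemize}
\item[(a)] the restriction $\pi_*K_Y\to\sigma^*K_Y$;
\item[(b)] the restriction $q_*f^*K_\CV\to\iota^*f^*K_\CV$;
\item[(c)] the counit $q^*q_*f^*K_\CV\to f^*K_\CV$;
\item[(d)] the morphism $\sigma^*\beta_p:\sigma^*p^*K_\CV\to\sigma^*K_Y$.
\end{itemize}
\end{proposition}

The four morphisms are defined over $\mathbb{Z}_\ell$, they commute with
change of coefficients, and their cones have constructible cohomology
sheaves. By Nakayama's lemma it suffices to treat
$\Lambda=\mathbb{F}_\ell$, and we take these coefficients in Sections
\ref{contraction} and \ref{regluing}. By constructibility, we may test
invertibility at $k$-points.

\section{Proofs I --- Contraction}\label{contraction}

\subsection{The contraction principle}

The following lemma is classical; see \cite{Sp}, and \cite[App.~C]{DG1} for
D-modules on stacks. We include the usual homotopy argument, to make clear
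that $\pi$ need not be affine or representable.

\begin{lemma}\label{principle}
Let $\pi:\CM\to\CH$ be a morphism of finite type with a section $\sigma$. Let
$\alpha:\BA^1\times\CM\to\CM$ be a morphism over $\CH$ with
$$\alpha_1=\id,\qquad \alpha_0=\sigma\pi,\qquad
\alpha\circ(\id\times\sigma)=\sigma\circ\pr .$$
Let $L$ be a constructible complex on $\CM$ such that
$\alpha^*L\cong\pr^*L$ on $\Gm\times\CM$. Then the restriction
$\rho:\pi_*L\to\sigma^*L$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $N=\pi_*\pr_*\alpha^*L$. Restriction to the points $0$ and $1$ of $\BA^1$
gives morphisms
$$r_0:N\to\pi_*\pi^*\sigma^*L,\qquad r_1:N\to\pi_*L .$$
The fiber of $r_0$ is the direct image of the extension by zero of
$\alpha^*L|_{\Gm\times\CM}$. By hypothesis we may replace $\alpha^*L$ by
$\pr^*L$ in this description, and then the fiber vanishes because
$\pr_*\pr^*L=L$. So $r_0$ is invertible. Let
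$\eta:\sigma^*L\to\pi_*\pi^*\sigma^*L$ be the unit, and put
$\delta=r_1r_0^{-1}\eta$.

Pullback along $\alpha$ gives a morphism $\alpha^\sharp:\pi_*L\to N$ with
$r_0\alpha^\sharp=\eta\rho$ and $r_1\alpha^\sharp=\id$. Hence
$\delta\rho=\id$. Next, the pullback of $\alpha^*L$ to $\BA^1\times\CH$ is
$\pr^*\sigma^*L$, so the two restrictions $N\to\sigma^*L$ at $0$ and at $1$
agree. This says that $\rho r_1=\rho_0r_0$, where
$\rho_0:\pi_*\pi^*\sigma^*L\to\sigma^*L$ is restriction along $\sigma$. Hence
$\rho\delta=\rho_0\eta=\id$.
\end{proof}

\subsection{Proof of Proposition \ref{four}(a) and (b)}

For $a\in\BA^1\subset A$ consider the endomorphism
$$w\ \longmapsto\ \Fs(a)\,w\,\Fs(a)$$
of $V$. By \eqref{commute} it is compatible with the endomorphisms
$\gamma_a^-$ of $P^-$ and $\gamma_a$ of $P$. It preserves $P^-\Fs(A)P$, it
fixes $\barM$ pointwise, and it does not change $ewe$. It therefore induces a
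map $\alpha:\BA^1\times Y\to Y$ as in Lemma \ref{principle}. On
$\Gm\times Y$ this map is a group action preserving $Y^\times$. In particular
it is smooth there, so $\alpha^*K_Y\cong K_{\Gm\times Y}\cong\pr^*K_Y$. The
lemma gives (a).

The endomorphisms $(\gamma_a,\id,\gamma_a^-)$ of $(P,\barM,P^-)$ induce a map
$\BA^1\times S\to S$ as in Lemma \ref{principle}, for the projection $q$ and
the section $\iota$. Let $\Gm$ act on $\CV$ by
$w\mapsto\Fs(a)^{-1}w\,\Fs(a)^{-1}$, with conjugation by $a$ on the left-hand
copy of $G$ and by $a^{-1}$ on the right-hand copy. Then $f$ is
$\Gm$-equivariant. As before, the pullbacks of $K_\CV$ under the action and
the projection are isomorphic. So the lemma applies to $f^*K_\CV$, and gives
(b). \qed

\section{Proofs II --- Regluing}\label{regluing}

\subsection{Framings}

\subsubsection{Definition}
Fix a point $x\in X(k)$ with a local parameter $z$. Let $\CM=[H,V,H']$ be one
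of $Y$, $Y'$, $\CV$, and let $(E,E',\varphi)$ be an $R$-point of $\CM$ over
$t\in A(R)$. A \emph{framing} of this point is a pair of trivializations of
$E$ and $E'$ over $R\ps$ in which $\varphi$ is the constant $\Fs(t)$. Let
$\widehat\CM$ be the stack of framed points. The maps $p_1$ and $p_2$ lift to
maps $\hat p_1:\widehat Y\to\widehat Y'$ and
$\hat p_2:\widehat Y'\to\widehat\CV$.

Given a $k$-point $h=(F,F',\varphi)$ of $\CH$, we can choose $x$ so that
$\varphi(x)$ lies in $Me$. Then $\varphi$ identifies $F$ with $F'$ near $x$,
so these bundles have trivializations over $k\ps$ in which $\varphi=e$. We
call this a framing of $h$. We write $\hat h$ for the resulting point of
$\widehat Y$, $\widehat Y'$ or $\widehat\CV$.

\begin{lemma}\label{frame}
The base change morphisms of the maps $\widehat\CM\to\CM$ and
$\BA^1\times\widehat\CM\to\CM$ are isomorphisms.
\end{lemma}

\begin{proof}
The framings modulo $z^n$ of an $R$-point are the sections of a scheme over
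$R[z]/z^n$. \'Etale locally this scheme is the base change, along $\varphi$,
of the map in Lemma \ref{group}(b). It is therefore smooth and affine, and so
is its Weil restriction to $R$. Thus $\widehat\CM$ and
$\BA^1\times\widehat\CM$ are inverse limits of stacks which are smooth and
affine over $\CM$. For torsion coefficients, smooth base change passes to
such limits \cite[Exp.~VII, \S5 and Exp.~XVI, \S1]{SGA4}.
\end{proof}

\subsubsection{The regluing automorphisms}\label{automorphisms}
We use the Beauville-Laszlo theorem \cite{BL} in the following form. An
$H$-bundle on $X_R$ trivialized over $R\ps$ is the same as an $H$-bundle on
$(X\smallsetminus x)_R$ trivialized over $R\ls$. A section of an affine
$X_R$-scheme over $(X\smallsetminus x)_R$ extends to $X_R$ if and only if it
extends from $R\ls$ to $R\ps$.

Consequently an $R$-point of $\widehat\CM$ over $t$ is the same as a triple
$(E,E',\varphi)$ on $(X\smallsetminus x)_R$ with $v(\varphi)=t$, together
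with trivializations of $E$ and $E'$ over $R\ls$ in which $\varphi=\Fs(t)$.
The genericity condition is automatic, since $\Fs(t)\in W^\circ$.

Changing the two trivializations by $g\in H(R\ls)$ and $g'\in H'(R\ls)$
replaces $\varphi$ by $g\varphi g'^{-1}$. So we obtain another framed point
over $t$ provided that
\begin{equation}\label{stabilizer}
g\,\Fs(t)\ =\ \Fs(t)\,g' .
\end{equation}
We call this operation \emph{regluing} by $(g,g')$. Its inverse is regluing
by $(g^{-1},g'^{-1})$.

\subsection{Proof of Proposition \ref{four}(c)}\label{unipotent}

Denote the counit by $\varepsilon$. Let $y=(E,E',\varphi)$ be a $k$-point of
$S$, and let $h=q(y)=(F,F',\varphi)$. By part (b), $\varepsilon$ is
invertible at $\iota(h)$. We will join $\iota(h)$ to $y$ by a line on which
the source and the target of $\varepsilon$ are both constant.

Choose a framing of $h$. The $P$-bundles inducing $F$ are the torsors under
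the twisted form $U_F$ of $U$. This group scheme is an iterated extension of
vector bundles \cite[Exp.~XXVI, 2.1]{SGA3}, so its torsors are trivial on the
affine curve $X\smallsetminus x$ and over $k\ps$. Hence $E$ is obtained from
$F\times^MP$ by regluing by some $u\in U(k\ls)$. In the same way $E'$ is
obtained from $F'\times^MP^-$ by regluing by some $u^-\in U^-(k\ls)$.

For $t\in A$ write $u_t=\gamma_t(u)$ and $u_t^-=\gamma_t^-(u^-)$. Regluing
$\iota(h)$ by $(u_a,u_a^-)$, for $a\in\BA^1$, defines a map
$$\xi:\BA^1\longrightarrow S\qquad\text{with}\qquad
\xi(0)=\iota(h),\quad \xi(1)=y .$$
The induced $M$-bundles do not change, so $q\xi$ is the constant map to $h$.
Thus the source of $\xi^*\varepsilon$ is constant.

To treat the target, we extend this regluing to all fibers of $\CV\to A$. For
$(a,t)\in\BA^1\times A$ put
$$g=u_a\,u^-_{at},\qquad g'=u_{at}\,u^-_a .$$
By \eqref{commute}, both sides of \eqref{stabilizer} equal
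$u_a\,\Fs(t)\,u_a^-$. So regluing by $(g,g')$ is an automorphism $\theta$ of
$\BA^1\times\widehat\CV$ over $\BA^1\times A$. For $t=0$ we have
$(g,g')=(u_a,u_a^-)$, and therefore $f\xi$ is the composition
$$\BA^1\xrightarrow{\ \id\times\hat h\ }\BA^1\times\widehat\CV
\xrightarrow{\ \theta\ }\BA^1\times\widehat\CV\longrightarrow\CV .$$
By Lemma \ref{frame}, the pullback of $K_\CV$ under the last arrow is
$K_{\BA^1\times\widehat\CV}$, which is invariant under $\theta$. So we may
omit $\theta$ when computing $\xi^*f^*K_\CV$. Without $\theta$ the
composition is a constant map, and hence $\xi^*f^*K_\CV$ is constant.

On cohomology sheaves, $\xi^*\varepsilon$ is now a morphism of constant
sheaves on $\BA^1$ which is invertible at $0$. It is therefore invertible at
$1$. \qed

\subsection{Proof of Proposition \ref{four}(d)}\label{central}

Let $h=(F,F',\varphi)$ be a $k$-point of $\CH$, and choose a framing of it.
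Since $\beta_p=\beta_{p_1}\circ p_1^*\beta_{p_2}$, it suffices to show that
$\beta_{p_1}$ and $\beta_{p_2}$ are invertible at the images of $h$. By Lemma
\ref{frame}, the pullback of $\beta_{p_i}$ to the framed stack is
$\beta_{\hat p_i}$. So we must show that $\beta_{\hat p_i}$ is invertible at
$\hat h$, for $i=1,2$.

Choose a central cocharacter $\nu$ of $M$ which pairs positively with all
roots of $U$. The pair $g=g'=\nu(z)$ satisfies \eqref{stabilizer}. Regluing
by it defines automorphisms $\tau$ of $\widehat Y$, $\widehat Y'$ and
$\widehat\CV$ over $A$, which commute with $\hat p_1$ and $\hat p_2$. Hence
the set of points where $\beta_{\hat p_i}$ is invertible is stable under
$\tau^{\pm1}$. The point $\tau^n\hat h$ comes from a point
$h_n=(F_n,F_n',\varphi_n)$ of $\CH$. It thus remains to find, for each $i$
separately, one integer $n$ such that $p_i$ is smooth at the image of $h_n$.

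The map $p_1$ is the restriction to an open substack of a base change of
$\Bun_{P^-}\to\Bun_G$. Likewise $p_2$ comes from $\Bun_P\to\Bun_G$. By
deformation theory, they are smooth at the images of $h_n$ if, respectively,
$$H^1\bigl(X,(\Fg/\Fp^-)_{F_n}\bigr)=0,\qquad\qquad
H^1\bigl(X,(\Fg/\Fp)_{F'_n}\bigr)=0 .$$
Let $\Fg=\bigoplus_d\Fg_d$ be the decomposition into weight spaces for $\nu$.
Since $\nu(z)^n$ acts on $\Fg_d$ by $z^{nd}$, we have
$$(\Fg/\Fp^-)_{F_n}=\bigoplus_{d>0}(\Fg_d)_F(nd\cdot x),\qquad
(\Fg/\Fp)_{F'_n}=\bigoplus_{d<0}(\Fg_d)_{F'}(nd\cdot x).$$
So the first group $H^1$ vanishes for $n\gg0$, and the second for $n\ll0$.
\qed

\section{Proofs III --- The theorems}\label{deduction}

We return to $\Lambda=\Ql$. Since $f\iota=p\sigma$, parts (c), (b) and (d) of
Proposition \ref{four} give isomorphisms
\begin{equation}\label{chain}
f^*K_\CV\ \xleftarrow{\ \sim\ }\ q^*q_*f^*K_\CV\ \xrightarrow{\ \sim\ }\
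q^*\sigma^*p^*K_\CV\ \xrightarrow{\ \sim\ }\ q^*\sigma^*K_Y .
\end{equation}
Part (a), the isomorphism \eqref{trivial} and the K\"unneth formula give
\begin{equation}\label{local}
\sigma^*K_Y\ \xleftarrow{\ \sim\ }\ \pi_*K_Y\ =\
\pi_{Z,*}\,\Ql\otimes R\Gamma(A^\times,\Ql).
\end{equation}
The morphisms in this section are canonical, and the maps of stacks involved
are defined over the finite field. So they respect Weil structures. The
choices of Section \ref{regluing} were used only to prove invertibility.

\subsection{Proof of Theorem \ref{ij}}

Take $A=A_P$, and let $D\subset T_{adj}$ be the subtorus where $t_i=1$ for
all $i\notin\CI_M$. Right multiplication by $\Fs(D)$ identifies
$\CV\times D$ with the open substack of $\VinBun_G$ lying over $A\cdot D$.
Under this identification $\CV^\times\times D$ is the part over $T_{adj}$. By
smooth base change, the restriction of $j_{G,*}\Ql$ to $\CV$ is therefore
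$K_\CV$. The theorem now follows from \eqref{chain} and \eqref{local}. \qed

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Passing to nearby cycles}
Take $A=L_P=\BA^1$. For $\CM=\CV$ or $Y$, put $\psi_\CM=\psi(\Ql)$. We recall
Beilinson's description of this complex (\cite{Be}; see also \cite{Re}). Let
$\Ql=\CL_1\subset\CL_2\subset\cdots$ be the local systems on $\Gm$ whose
monodromy is a unipotent Jordan block of size $1,2,\dots$, and put
$K^n_\CM=j_*v^*\CL_n$. Then there are natural compatible morphisms
$K^n_\CM|_0\to\psi_\CM$, and on every quasi-compact open substack they
identify $\psi_\CM$ with the ind-object $(K^n_\CM|_0)_n$.

The four morphisms of Proposition \ref{four} are defined for $K^n$ as well,
and are natural in the local system. Since $\CL_n$ is an iterated extension
of constant sheaves, they are still isomorphisms. As $q$ is quasi-compact and
invertibility is a local property, we can pass to the limit in \eqref{chain}.
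Its three arrows thus remain isomorphisms with $\psi$ in place of $K$, and
$$f^*\psi_\CV\ \cong\ q^*\sigma^*\psi_Y .$$
In the same way, \eqref{local} becomes
$$\sigma^*K_Y^n\ \cong\ \pi_{Z,*}\,\Ql\otimes R\Gamma(\Gm,\CL_n),$$
compatibly in $n$. The groups $H^0(\Gm,\CL_n)$ all equal $\Ql$, and the
transition maps between the groups $H^1(\Gm,\CL_n)$ are zero. Hence the
composition $\pi_{Z,*}\Ql\to\sigma^*K_Y\to\sigma^*\psi_Y$ is an isomorphism.
Since $\Psi_P=\psi_\CV\tw{\dim\Bun_G}$, we have shown that
\begin{equation}\label{result}
f^*\Psi_P\ \cong\ q^*\pi_{Z,*}\,\Ql\,\tw{\dim\Bun_G}.
\end{equation}

\subsubsection{Normalization}
By our conventions, the right-hand side of Theorem \ref{main} is
$q^*\pi_{Z,*}\Ql\tw{d}$, where
$$d=\dim\Bun_{P^-,\la_1}+\dim Z^{\la_1,\la_2}+\dim\Bun_{P,\la_2}-2\dim\Bun_M .$$
The $M$-modules $\Fp\oplus\Fp^-$ and $\Fg\oplus\mathfrak{m}$ are isomorphic.
Taking Euler characteristics of the associated bundles, we get
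$$\dim\Bun_{P,\la}+\dim\Bun_{P^-,\la}=\dim\Bun_G+\dim\Bun_M$$
for every $\la$. Together with \eqref{dimZ} this gives $d=\dim\Bun_G$. So on
$S^{\la_1,\la_2}$ we have
\begin{equation}\label{normalization}
q^*\pi_{Z,*}\,\Ql\,\tw{\dim\Bun_G}\ =\
\IC_{\Bun_{P^-,\la_1}}\underset{\Bun_M}{\boxtimes}
\BD\,\widetilde\Omega_P^{\la_1,\la_2}
\underset{\Bun_M}{\boxtimes}\IC_{\Bun_{P,\la_2}} .
\end{equation}
Formulas \eqref{result} and \eqref{normalization} prove the theorem. \qed

\end{document}
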